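\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\JM{J_{\rm MF}}
\def\rl{\rho_{\rm lk}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\sl #1:}\ }

\begin{document}
\title{Bidirectional cargo transport at finite interconversion rates:
exact continuum limit and corrections to the mean-field phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species lattice gas of Muhuri and Pagonabarraga for cargo
transport on an open filament with attachment and detachment. Its phase
diagram was derived in mean-field theory for infinitely fast interconversion.
We treat a fixed, finite interconversion rate $\gamma$ rigorously. At every
$\gamma$ the bulk obeys a single balance law with a well-defined current
$J(\rho)$. If the entry rates do not exceed the corresponding interconversion
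rates, the steady state converges to the unique solution of a boundary value
problem. For fast interconversion we prove
$J=(p-q)\rho(1-\rho)[1-4pq\rho(1-\rho)/\gamma]+O(\gamma^{-2})$, where $p$ and
$q$ are the fractions of the two species. The mean-field current and
integrated density are correct to order $1/\gamma$ in every phase, and this
order cannot be improved. For slow interconversion the phases collapse onto
the Langmuir isotherm, but the filament does not jam: the current is positive
and asymptotically proportional to $\gamma$.
\end{abstract}
\maketitle

\section{Introduction}

A vesicle bound to both kinesin and dynein moves along a microtubule in runs of
alternating direction. On a crowded filament, two vesicles that meet head on
block each other until one of them turns or detaches. The frequency of
reversals therefore controls the collective flux.

Muhuri and Pagonabarraga~\cite{MP} described this situation by adding a second,
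oppositely moving species to the totally asymmetric exclusion process with
Langmuir kinetics (LK)~\cite{PFF}. They obtained a phase diagram with low
density, high density and maximal current phases, phase coexistence and
localized shocks. Their derivation uses a mean-field (MF) factorization and
takes interconversion to be infinitely fast, and they left finite rates as an
open problem. Muhuri, Shagolsem and Rao~\cite{MSR} simulated the model without
LK at finite rates. They found that MF theory fails, that the ratio of the two
densities is unchanged, and that for slow switching the current is roughly
proportional to the switching rate. They asked whether it vanishes at a
nonzero rate.

The bulk dynamics is also known as the persistent, or run-and-tumble, exclusion
process~\cite{SG}. In the unbiased case the two-particle problem is
solved~\cite{SEB}, and finite densities have been treated by approximate
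theories of the gaps between particles~\cite{DCR,JC}. Exact hydrodynamic
equations are known when fast stirring is added and the rates are scaled with
the system size~\cite{KEBT}. For a single species there are rigorous results
with open boundaries~\cite{Bah}, with sources~\cite{XZ}, and without explicit
invariant measures~\cite{BGRS}. Popkov {\it et al.}~\cite{Pop} argued that LK
should in general be combined with the exact current of the conserving
dynamics. We know of no earlier proof of a continuum limit for the two-species
model at finite rates, nor of a controlled correction to its current.

We supply both here. The starting point is that the dynamics preserves an order
between configurations when cargoes are compared by their rank along the
filament. This remains true at an open end if each entry can be paired with an
interconversion. To compute the current we enclose the model between two
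modified dynamics whose steady states are known exactly.

Section~\ref{sec:model} defines the model. Section~\ref{sec:cont} gives the
continuum limit and its boundary conditions (Result~1).
Section~\ref{sec:current} determines the current for fast and slow
interconversion (Results~2 and~3). Section~\ref{sec:phase} draws the
consequences for the phase diagram (Results~4 and~5), and
Section~\ref{sec:concl} says what remains open. The longer proofs are in the
appendices.

\section{The model}
\label{sec:model}

Each site $i=1,\dots,N$ is empty or holds one cargo of polarity $+$ or $-$. The
occupation numbers are $n_i^\pm$, and $\eta_i=n_i^++n_i^-$. A $(+)$ cargo hops
right and a $(-)$ cargo hops left, at rate $1$, if the target is empty. The
conversions $+\to-$ and $-\to+$ have rates $k_+$ and $k_-$. At site $1$, $(+)$
cargoes enter at rate $\alpha_+$ if the site is empty, and $(-)$ cargoes leave
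at rate $\beta_-$. At site $N$ the corresponding rates are $\alpha_-$ for the
entry of $(-)$ and $\beta_+$ for the exit of $(+)$. On the other sites cargoes
attach to vacancies at rates $D_\pm/N$ and detach at rates $E_\pm/N$.

\subsection{Time scales and regimes}

We write
\be
\gamma=k_++k_-,\qquad p=k_-/\gamma,\qquad q=k_+/\gamma,\qquad v=p-q,
\ee
\be
D=D_++D_-,\qquad \Omega=D+pE_++qE_-,\qquad \rl=D/\Omega .
\ee
The ratio $K_+$ of Ref.~\cite{MP} is $q/p$. Interconversion amounts to redrawing
each polarity at rate $\gamma$, with probability $p$ for $+$. We assume that
$k_\pm,\alpha_\pm,\beta_\pm>0$ and $0<\rl<1$. We state the results for $p>1/2$.
The case $p<1/2$ follows by reflecting the filament and exchanging the species.

The limit $N\to\infty$ is always taken at fixed $\gamma$. Outside
Section~\ref{sec:eom} and Appendices~\ref{app:A} and~\ref{app:B}, constants $C$
do not depend on $\gamma$. Some statements require
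\be
\alpha_+\le k_-,\qquad \alpha_-\le k_+ .
\label{cond}
\ee

\subsection{Equations of motion}
\label{sec:eom}

Consider the stationary process for $t\in\mathbb R$. Let $dQ_i$ count net jumps
from $i$ to $i+1$, with $i=0$ and $i=N$ referring to the ends. Define the height
and the polarity excess by
\be
h_i(t)=\int_{-\infty}^te^{-\Omega(t-s)/N}dQ_0(s)-\sum_{k\le i}\eta_k(t),
\qquad S_i=\sum_{k\le i}(n_k^+-p\eta_k).
\ee
Counting gains and losses on the first $i$ sites gives
\begin{align}
dh_i&=dQ_i-N^{-1}\big[Di+\Omega h_i-(E_+-E_-)S_i+O(1)\big]dt+d{\cal M}_i,
\label{dh}\\
dS_i&=[-\gamma S_i+O(1)]\,dt+d{\cal M}_i' .
\label{dS}
\end{align}
The martingales ${\cal M}_i$ and ${\cal M}'_i$ have jumps of size at most $1$, at
rates $O(1)$ and $O(N)$ respectively.

Since $|S_i|\le N$, stationarity of $\av{S_i^2}$ in Eq.~(\ref{dS}) gives
$\av{S_i^2}=O(N)$. Thus the macroscopic densities satisfy $\rho_+=p\rho$ and
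$\rho_-=q\rho$ at {\it every} $\gamma$, as observed in Ref.~\cite{MSR}.

Put $h^N(x,t)=h_{Nx}(Nt)/N$, interpolated linearly in $x\in[0,1]$. Its slope
lies in $[-1,0]$. Its size and time increments are controlled by Poisson counts
of bounded rate. Hence $h^N$ has bounded second moments and is tight for locally
uniform convergence. We call any subsequential limit in law $h$ a {\it limit
state}. It is a Lipschitz function, possibly random, and we set
\be
\rho=-\partial_xh,\qquad I=\Omega h+Dx,\qquad\text{so that}\quad
\partial_xI=D-\Omega\rho .
\label{I}
\ee
By Eq.~(\ref{dh}), $\av{I(x,t)}$ is the limit of the steady current through $x$.

\section{Ordering and the continuum limit}
\label{sec:cont}

\subsection{Ordering of cargoes}

We first switch off LK and work on $\mathbb Z$ or on the half-line $i\ge1$. On
the half-line we assume $\alpha_+\le k_-$. Heights are now integers with
$h_{i-1}-h_i=\eta_i$ and $dh_i=dQ_i$. A cargo at site $i$ gets the label
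$n=-h_i$, which it keeps as it moves. Its polarity is $\sigma_n$ and its
position is $x_n=\inf\{i:h_i\le-n\}$. Labels that are not on the lattice have
no polarity. They sit at $\pm\infty$, or at $0$ in the reservoir of the
half-line.

For two states, $h\le h'$ is equivalent to $x_n\le x_n'$ for all $n$. We call a
label {\it inverted} if it is on both lattices with $\sigma_n=+$ and
$\sigma_n'=-$. The states are {\it ordered} if $h\le h'$ and no label is
inverted.

We also allow modified dynamics with bounded, finite-range rates. Such a
dynamics is {\it leading} if its rates for right hops, $-\to+$ and entry are at
least those of the model, and its rates for left hops, $+\to-$ and exit are at
most those of the model. It is {\it lagging} if these inequalities are reversed.
The model itself is both.

\head{Lemma 1}
{\it A lagging dynamics (unprimed) and a leading one (primed) can be coupled so
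that ordered states stay ordered. From any pair of states, the coupling creates
no inversion and removes each existing one at rate at least $k_+$.}

\head{Proof}
Let equal labels make the same move together, at the smaller of their two
rates, whenever both can. Add one rule: if the unprimed label $n$ enters while
the primed label $n$ is on the lattice with polarity $-$, the latter turns $+$
at the same instant. This is possible because the entry has rate at most
$\alpha_+\le k_-$, whereas that conversion has rate at least $k_-$ and is not
paired with any other move. The claims about inversions follow.

Positions can lose their order only when $x_n=x_n'$. If the unprimed cargo hops
right or enters, then $x_{n+1}'\ge x_{n+1}>x_n+1$, and in the case of a hop
$\sigma_n'=\sigma_n=+$. So the primed cargo moves too. In the same way, a left
hop or exit of the primed cargo is followed by the unprimed one.
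\hfill$\square$

\subsection{Bulk and boundary currents}

An event is {\it overwhelmingly likely} if it fails with probability
$O(M^{-k})$ for every $k$, uniformly in the initial state. Here $M$ is a large
length and time scale. Appendix~\ref{app:A} derives the following from Lemma~1.

\head{Lemma 2}
{\it Start from $h_i=\lfloor-ri\rfloor$ with $r\in[0,1]$. Then $\av{h_0(t)}/t$
has a limit, called $J(r)$ on $\mathbb Z$ and $G_0(r)$ on the half-line. Both
are Lipschitz in $r$. The limit is the same for any polarities, and for random
initial heights with $\av{\max_{|i|\le M}|h_i+ri|}=o(M)$.

Put $J^\pm=J$ on $\mathbb Z$, and $J^+=\max(J,G_0)$, $J^-=\min(J,G_0)$ on the
half-line. Fix $r$ and $\delta>0$. If $h_k(0)\le c-r(k-i)$ for $|k-i|\le3M$,
then with overwhelming probability
\be
h_i(t)\le c+J^+(r)\,t+\delta M\qquad\text{for all }t\le M .
\label{plane}
\ee
The reversed statement holds with $J^-$ and $-\delta M$.}

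\medskip
If $\alpha_-\le k_+$, reflection defines in the same way the net outflow
$G_1(r)$ at a right end.

\subsection{Continuum limit and boundary conditions}

We return to the finite filament with LK. The continuum equation is
\be
\partial_th+\Omega h+Dx=J(-\partial_xh).
\label{HJ}
\ee
Its $x$ derivative is the balance law
$\partial_t\rho+\partial_xJ(\rho)=D-\Omega\rho$. Shocks are selected by reading
Eq.~(\ref{HJ}) in the viscosity sense. That is, for $\varphi\in C^1$ and
$r=-\partial_x\varphi\in[0,1]$,
\be
\begin{aligned}
\partial_t\varphi+I&\le J^+(r)&&\text{at local maxima of }h-\varphi,\\
\partial_t\varphi+I&\ge J^-(r)&&\text{at local minima of }h-\varphi .
\end{aligned}
\label{visc}
\ee
For $0<x<1$ we take $J^\pm=J$. The boundary conditions are
Eq.~(\ref{visc}) at $x=0,1$, with $J^+=\max(J,G_x)$ and $J^-=\min(J,G_x)$.

\head{Result 1}
{\it (a) For every $\gamma>0$, every limit state almost surely satisfies
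Eq.~(\ref{visc}) for $0<x<1$.

(b) Under condition~(\ref{cond}), $h^N$ converges in probability to a
deterministic function of $x$ alone. It is the only such function with slope in
$[-1,0]$ that satisfies Eq.~(\ref{visc}) on $[0,1]$. In particular
$J(\rho)=I$ and $I'=D-\Omega\rho$ almost everywhere.}

\medskip
The proof is in Appendix~\ref{app:B}. Part~(b) is the exact replacement, at
finite rates, of the MF boundary value problem of Ref.~\cite{MP}.

A Lipschitz viscosity solution satisfies Eq.~(\ref{HJ}) almost everywhere. So
part~(a) gives $\partial_tI=\Omega[J(\rho)-I]$, and integrating from
$t=-\infty$ yields
\be
\min J\le I(x,t)\le\max J .
\label{range}
\ee

\section{The current--density relation}
\label{sec:current}

Suppose that a leading dynamics has a stationary Bernoulli or Markov
distribution of occupations, with density $r$ and current $j$. Start it and the
model from the same stationary sample. Lemmas~1 and~2 give $J(r)\le j$ on
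$\mathbb Z$ and $G_0(r)\le j$ on the half-line. A lagging dynamics gives the
opposite inequalities. We now choose a measure first, and then adjust the rates
until it is exactly stationary.

\subsection{$\gamma\gg1$}

\head{Result 2}
{\it Uniformly in $r\in[0,1]$,}
\be
J(r)=r(1-r)\left[v-\frac{4pq\,v}{\gamma}\,r(1-r)+O(\gamma^{-2})\right].
\label{exp}
\ee

In the proof, upper signs produce a leading dynamics and lower signs a lagging
one. Since $J(0)=J(1)=0$, we take $0<r<1$. Set
\be
\theta=\frac{2pq}{\gamma},\qquad w=\frac1{1-2\theta},\qquad
p'=p\pm\frac A{\gamma^2},\qquad q'=1-p',\qquad v'=p'-q',
\ee
with a constant $A$ to be fixed. Under the measure $\mu$, the occupations form
an Ising chain of density $r$, with weight $w$ for each adjacent occupied pair.
Given $\eta$, the polarities are independent, and the cargo at $k$ is $+$ with
probability
\be
\pi_k=p'+\theta(\eta_{k+1}-\eta_{k-1}).
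\ee
We check stationarity on a ring. It passes to $\mathbb Z$ because the rates are
bounded and of finite range. By the {\it imbalance} of a set of moves we mean
the probability flux they carry into a configuration, minus the flux out,
divided by the weight of that configuration.

\head{Balance of the occupations}
Averaged over polarities, the move $a01b\to a10b$ has rate
$L_{ab}=q'-\theta b$, and the opposite move has rate $p'-\theta a$. We rescale
the right hop rate so that the latter becomes
\be
R_{ab}=p'-\theta a+\delta(1-a)(1-b)\pm|\delta|w^{-a},\qquad
\delta=\frac{v'(w-1)^2}{2w}.
\ee
The change is $O(\gamma^{-2})$ and has the required sign. The averaged rates
are of Katz--Lebowitz--Spohn type~\cite{KLS}. With
$F_{ab}=w^aR_{ab}-w^bL_{ab}$, their imbalance is
\be
\sum_{a,b}F_{ab}\left[w^{-b}\#(a01b)-w^{-a}\#(a10b)\right],
\label{imb}
\ee
where $\#$ counts occurrences of a pattern. Extend $010$ and $101$ by one site
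on either side, and use $\#(110)=\#(011)$. This shows that the four differences
\[
\#(0010)-\#(0100),\quad \#(0101)-\#(1010),\quad
\#(1011)-\#(1101),\quad \#(1100)-\#(0011)
\]
have a common value $\Delta$. Apart from the term $\pm|\delta|$ shared by all
four coefficients,
\[
F_{00}=v'+\delta,\qquad F_{11}=wv',\qquad F_{01}=F_{10}=v'(1+w)/2 .
\]
Hence (\ref{imb}) equals $\Delta[F_{00}+F_{11}/w-(1+1/w)F_{01}]$. The shared
term drops out, and the rest vanishes by the choice of $\delta$.

\head{Balance of the polarities}
Let $g_i$ be the imbalance of hops across the bond $(i,i+1)$, before averaging.
It depends only on the polarities at $i-1,\dots,i+2$ and on nearby occupations,
and it does not involve $r$. We have just shown that $\sum_i\av{g_i|\eta}=0$.
Expand $g_i-\av{g_i|\eta}$ by conditioning on these four polarities one at a
time, and sum over $i$. This gives
\be
\sum_ig_i=\sum_ks_kf_k,\qquad s_k=n_k^+-\pi_k\eta_k,
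\label{sf}
\ee
where $f_k$ is a local function that does not depend on the polarity at $k$.
For $\theta=\delta=0$ one has directly
\be
g_i=v'(\eta_{i+1}-\eta_i)+2(1-\eta_i)s_{i+1}-2s_i(1-\eta_{i+1}).
\label{g0}
\ee
The expansion is smooth in the parameters. Therefore, on occupied sites,
$f_k=2(\eta_{k+1}-\eta_{k-1})+O(1/\gamma)$, uniformly in $r$ and in
$A\le\gamma$.

Now change the rate of $-\to+$ at site $k$ to $k_-+z_k$, with $z_k$ independent
of the polarity at $k$. The imbalance of conversions at $k$ is
$s_k[(1-\pi_k)z_k-\gamma(\pi_k-p)]/[\pi_k(1-\pi_k)]$. These terms cancel
Eq.~(\ref{sf}) exactly if
\be
(1-\pi_k)z_k=\gamma(\pi_k-p)-\pi_k(1-\pi_k)f_k .
\label{z}
\ee
By the choice of $\theta$, the right side is $\pm A/\gamma+O(1/\gamma)$. We fix
$A$ large enough that it has the sign $\pm$. For large $\gamma$ we have thus
built a leading and a lagging dynamics, each with $\mu$ exactly stationary.

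\head{The current}
Let $P=\av{\eta_i(1-\eta_{i+1})}$. The Ising chain is symmetric under
reflection, so the terms in $\theta$ cancel from the current, which is
$P[v+O(\gamma^{-2})]$. The Markov property gives $(r-P)(1-r-P)=wP^2$, that is,
$P+(w-1)P^2=r(1-r)$. Since $w-1=4pq/\gamma+O(\gamma^{-2})$, both currents have
the form~(\ref{exp}), and $J$ lies between them. \hfill$\square$

\head{Currents at the filament ends}
Let $\JM(r)=vr(1-r)$. The total boundary densities $\rho_0,\rho_1$ of
Ref.~\cite{MP} are the unique roots in $(0,1)$ of
\be
\alpha_+(1-\rho_0)-q\beta_-\rho_0=\JM(\rho_0),\qquad
p\beta_+\rho_1-\alpha_-(1-\rho_1)=\JM(\rho_1).
\label{roots}
\ee
For $r$ in a fixed compact subset of $(0,1)$ and large $\gamma$, we claim that
\be
\begin{aligned}
G_0(r)&\le\JM(r)+C/\gamma&&\text{if }r\ge\rho_0+C_1/\gamma,\\
G_0(r)&\ge\JM(r)-C/\gamma&&\text{if }r\le\rho_0-C_1/\gamma .
\end{aligned}
\label{Gb}
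\ee
The same holds for $G_1$ and $\rho_1$, with the two conclusions exchanged.

To prove this, take the product measure on the half-line with density $r$ and
$\pi_k=p'=p\pm A/\gamma$. Leave the hop rates unchanged, and choose boundary
rates such that
\be
\alpha'(1-r)-q'\beta'r=v'r(1-r).
\ee
The root $\rho_0$ is simple. So, if $C_1$ is large compared with $A$, this is
achieved by raising $\alpha_+$ in the first case of Eq.~(\ref{Gb}) and by
raising $\beta_-$ in the second. The imbalance of entry and exit is then
\[
v'(\eta_1-r)+\left[\frac{\alpha'(1-r)}{rp'}+\beta'\right]s_1 .
\]
Add Eq.~(\ref{g0}) for $i=1,\dots,m$. The terms in $v'$ telescope, and what is
left on site $m+1$ has mean zero given the first $m$ sites. The rest has the
form~(\ref{sf}), with $f_k$ bounded independently of $A$ for large $\gamma$.
Equation~(\ref{z}) now makes the measure stationary, and its right side
$\pm A+O(1)$ has the required sign for large $A$. The current is $v'r(1-r)$,
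which proves Eq.~(\ref{Gb}). The sign of $v$ was not used, so reflection gives
the statement for $G_1$.

\subsection{$\gamma\ll1$}

When reversals are rare, vacancies collect in {\it wells}: gaps with a $(-)$
cargo on the left and a $(+)$ cargo on the right. When a wall of a well
reverses, the vacancies drain through it to the next well. Call {\it slider} a
point that moves instantly from well to well by this rule. Let $\gamma c(p)$ be
its asymptotic speed to the left, measured in labels. Appendix~\ref{app:C}
shows that this speed exists and proves the following.

\head{Result 3}
{\it For every $\gamma$, $0\le J(r)\le\gamma(1-r)p/q$. Moreover $c(p)>0$ for
every $p>1/2$, and uniformly on compact subsets of $(0,1)$,}
\be
\lim_{\gamma\to0}J(r)/\gamma=c(p)(1-r).
\label{slow}
\ee

\section{Phase diagrams}
\label{sec:phase}

\subsection{$\gamma\gg1$}

We recall the MF profile $\bar\rho$ of Refs.~\cite{MP,PFF}. The equation
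$\JM(\rho)'=D-\Omega\rho$ has a low density solution $\rho_L\le1/2$ with
$\rho_L(0)=\min(\rho_0,1/2)$. It has a high density solution $\rho_R\ge1/2$ with
$\rho_R(1)=\max(\rho_1,1/2)$. Away from its own end, each moves monotonically
towards $\rl$, and it is held at $1/2$ if it can go no further. At each $x$,
$\bar\rho$ is the branch with the smaller current, and
$\bar J=\JM(\bar\rho)$.

Then $\bar J$ is continuous and $\bar J'=D-\Omega\bar\rho$. The profile passes
from $\rho_L$ to $\rho_R$ at most once, so it has at most one shock, which is
upward. The phases of Ref.~\cite{MP} are the possible shapes of $\bar\rho$.

\head{Result 4}
{\it For all sufficiently large $\gamma$, the limit in Result~1(b) satisfies
\be
\sup_x|I(x)-\bar J(x)|\le\frac C\gamma,\qquad
\sup_x\Big|\int_0^x(\rho-\bar\rho)\Big|\le\frac C\gamma,\qquad
\int_0^1(\rho-\bar\rho)^2\le\frac C\gamma .
\label{main}
\ee
At every point where $\bar\rho=1/2$,}
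\be
\bar J(x)-I(x)\ge\frac{pq\,v}{4\gamma}-\frac C{\gamma^2}.
\label{sharp}
\ee

\head{Proof}
Extend $\bar\rho$ by $\rho_0$ for $x<0$ and by $\rho_1$ for $x>1$. On the
interval of densities spanned by any jump of this extended profile,
\be
\JM\ge\bar J\ \text{ if the jump is upward},\qquad
\JM\le\bar J\ \text{ if it is downward}.
\label{jump}
\ee
The upward case follows from concavity and the choice of the smaller current.
A downward jump occurs only at $x=0$, within $[1/2,1]$, or at $x=1$, within
$[0,1/2]$. There the claim follows from monotonicity of $\JM$.

Define $r^+$ and $r^-$ by replacing $\bar\rho$, on short intervals at the ends,
with linear interpolations to the values
\[
\begin{aligned}
r^+(0)&=\max\{\rho_0,\bar\rho(0^+)\}+C_1/\gamma,&
r^+(1)&=\min\{\rho_1,\bar\rho(1^-)\}-C_1/\gamma,\\
r^-(0)&=\min\{\rho_0,\bar\rho(0^+)\}-C_1/\gamma,&
r^-(1)&=\max\{\rho_1,\bar\rho(1^-)\}+C_1/\gamma .
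\end{aligned}
\]
In $r^-$, also interpolate across the shock. If the intervals are short enough,
Eq.~(\ref{jump}) gives $\JM(r^+)\le\bar J+C/\gamma$ and
$\JM(r^-)\ge\bar J-C/\gamma$. Also, the functions
$\varphi^\pm(x)=\bar J(0)/\Omega-\int_0^xr^\pm$ are then within $1/\gamma$ of
$(\bar J-Dx)/\Omega$.

Apply Eq.~(\ref{visc}) at a global maximum of $h-\varphi^+$. If this is at the
shock, $\varphi^+$ has a concave kink there, and we test with its left branch
continued along the tangent. By Eqs.~(\ref{exp}) and (\ref{Gb}),
$I\le\JM(r^+)+C/\gamma\le\bar J+C/\gamma$ at the maximum. Thus
$h-\varphi^+\le C/\gamma$ there, and hence everywhere. A global minimum of
$h-\varphi^-$ gives the opposite bound. This proves the first estimate in
Eq.~(\ref{main}), and Eq.~(\ref{I}) gives the second.

Since $J(\rho)=I$, we have $\JM(\rho)-\JM(\bar\rho)=O(1/\gamma)$. Equivalently,
\[
v(\rho-\bar\rho)^2=v(1-2\bar\rho)(\rho-\bar\rho)+O(1/\gamma).
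\]
Integrating by parts gives the third estimate, because $\bar\rho$ has bounded
variation. Finally, Eq.~(\ref{exp}) gives
$\max J=(v/4)(1-pq/\gamma)+O(\gamma^{-2})$, and Eq.~(\ref{sharp}) follows from
Eq.~(\ref{range}). \hfill$\square$

\head{Nature of the phase diagram}
The set on which $|\rho-\bar\rho|>\delta$ has length at most
$C/(\gamma\delta^2)$. In this sense every profile of Ref.~\cite{MP}, including
shocks and three-phase coexistence, persists at finite rates. The MF theory is
nevertheless not exact. Wherever it predicts the maximal current, it
overestimates the current by an amount of order exactly $1/\gamma$.

\subsection{$\gamma\ll1$}

\head{Result 5}
{\it For arbitrary boundary rates, every limit state almost surely satisfies
\be
\Big|\int_0^x(\rho-\rl)\Big|\le\frac{\gamma p}{q\Omega},\qquad
I(x,t)=\gamma\,[c(p)(1-\rl)+o(1)] .
\ee
The first bound holds for all $\gamma$, $x$ and $t$. In the second, $0<x<1$ is
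fixed and $\gamma\to0$, uniformly in $t$ and in the limit state.}

\head{Proof}
Result~3 and Eq.~(\ref{range}) give $0\le I\le\gamma p/q$. The first bound then
follows from Eq.~(\ref{I}). Fix $(x_0,t_0)$ and take $B$ with
$B\min(x_0,1-x_0)^2>p/q$. For $\kappa>0$ the function
\[
I(x,t)-B\gamma(x-x_0)^2-\kappa\sqrt{1+(t-t_0)^2}
\]
attains its maximum at a point with $0<x<1$, where $I\ge I(x_0,t_0)$.
Equation~(\ref{visc}) gives $I(x_0,t_0)\le J(r)+\kappa/\Omega$, with
$|r-\rl|\le2B\gamma/\Omega$. Let $\kappa\to0$ and use Eq.~(\ref{slow}). The
lower bound is symmetric. \hfill$\square$

\head{Nature of the phase diagram}
As $\gamma\to0$ the boundary rates lose control of the bulk, and all phases
merge into the Langmuir profile. The steady current is strictly positive for
all sufficiently small $\gamma>0$. Jamming is therefore approached as a
crossover, with the linear law that Ref.~\cite{MSR} found numerically without
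LK.

\section{Conclusions}
\label{sec:concl}

We have removed both approximations behind the phase diagram of
Ref.~\cite{MP}. The bulk obeys one exact balance law at every interconversion
rate. Under condition~(\ref{cond}), the three functions $J$, $G_0$ and $G_1$
determine the steady state. The MF diagram is the limit $\gamma\to\infty$ of
this problem, with an error of sharp order $1/\gamma$.

Several questions remain open. We have no closed form for $J$, $G_0$, $G_1$ or
$c(p)$, and we have bounded but not computed the $1/\gamma$ corrections at the
ends. Uniqueness of the limit state is not proved when condition~(\ref{cond})
fails. Strict positivity of $J$ is not proved at intermediate $\gamma$.
Finally, our statements on the open filament use $\Omega>0$, so they do not
settle the jamming question of Ref.~\cite{MSR} for an open filament without LK.

\appendix

\section{Existence of the currents}
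\label{app:A}

We prove Lemma~2. Combining concentration with approximate subadditivity is a
standard method for growth models; see, e.g., Ref.~\cite{GG}. Put
$\ell=M^{1/20}$.

We use two elementary facts. The jumps across a bond are dominated by a Poisson
process of bounded rate. Also, if two systems share clocks attached to sites
and bonds, a disagreement crosses each bond at rate at most $1$. With
overwhelming probability it therefore travels less than $2M$ in time $M$.

\head{Comparison of means}
If $h_k(0)\le h_k'(0)+c$ in the window $|k-i|\le3M$, then for any polarities
\be
\av{h_i(t)}\le\av{h'_i(t)}+c+C\ell,\qquad t\le M .
\label{mean}
\ee
This is clear for $t\le\ell$. Otherwise, relabel the primed system by adding
$\lceil c+C'\ell\rceil$ to $h'$, and run the coupling of Lemma~1 for a time
$\ell$. With overwhelming probability, $h\le h'$ still holds in the window, and
none of the $O(M)$ labels in it is inverted.

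Now alter both states outside the window. Give the unprimed state vacancies on
the left and $(-)$ cargoes on the right. Give the primed state $(+)$ cargoes on
the left and vacancies on the right. The states are then ordered, and they stay
so. The alteration and the exceptional events change the means by $o(1)$, which
proves Eq.~(\ref{mean}).

\head{Concentration}
Consider the conditional mean of $h_i(t)$ given the history up to the integer
time $s$. By Eq.~(\ref{mean}) and the Markov property, an increment of this
martingale is at most $Y+\av Y+C\ell$. Here $Y$ is the largest number of clock
rings on a bond of the window during that unit of time. The increments are
thus $O(\ell)$ with overwhelming probability. Azuma's inequality, after
truncation, shows that
\be
|h_i(t)-\av{h_i(t)}|\le M^{3/5}\qquad\text{for all }t\le M
\label{conc}
\ee
is overwhelmingly likely.

\head{Limits}
Start from $h_i=\lfloor-ri\rfloor$ with all polarities $+$. Put
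$m_i(t)=\av{h_i(t)}+ri$, and let $m^+(t)$ and $m^-(t)$ be its supremum and
infimum over $i$. Restart the process at time $t$, and use Eqs.~(\ref{mean})
and (\ref{conc}) with $M=t+s$. This gives
\[
m^+(t+s)\le m^+(t)+m^+(s)+C(t+s)^{3/5},
\]
and the same for $-m^-$. For a sequence with this property the ratio to $t$
converges~\cite{dBE}. Call the limits $J^\pm(r)=\lim m^\pm(t)/t$.
Equations~(\ref{mean}) and (\ref{conc}) then give Eq.~(\ref{plane}) and its
reverse, with these $J^\pm$.

On $\mathbb Z$, a translate of the initial height differs from it by a constant,
up to an error of $1$. So Eq.~(\ref{mean}) gives $J^+=J^-=:J$.

On the half-line, distant bonds behave as on $\mathbb Z$, so $J^-\le J\le J^+$.
Suppose $J^+>J$, and restart at time $(1-\delta)t$. A bond $i>4\delta t$ does not
feel the end during the remaining time. Hence, uniformly in such $i$,
\[
m_i(t)\le J^+(1-\delta)t+J\delta t+o(t).
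\]
For large $t$ the supremum $m^+(t)$ is therefore attained at some
$i\le4\delta t$. Since $|m_i-m_0|\le i$ and $\delta$ is arbitrary,
$m_0(t)/t\to J^+$. Likewise $J^-<J$ implies $m_0(t)/t\to J^-$. So at most one of
the two inequalities is strict, $G_0=\lim m_0(t)/t$ exists, and $J^\pm$ are as
stated. The Lipschitz property and the insensitivity to the initial state
follow from Eq.~(\ref{mean}). \hfill$\square$

\section{Passage to the continuum}
\label{app:B}

We prove Result~1. Attachment and detachment shift the labels, so we work in
boxes that contain only a few such events. The limit is then taken as for
monotone numerical schemes~\cite{BS}.

\head{One time step}
Let $M=\lfloor N^{1/3}\rfloor$, and fix $r$, $\delta$ and $T$. We claim that, with
probability tending to one, for all $i$ and all integers $|t|\le TN$,
\be
h_i(t+M)\le\max_{|k-i|\le30M}\big[h_k(t)+r(k-i)\big]
+M\Big[J^+(r)-\frac{Di+\Omega h_i(t)}N+\delta\Big].
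\label{step}
\ee
The reversed inequality holds with $\min$, $J^-$ and $-\delta$. Here $J^\pm=J$
if the window $|k-i|\le30M$ avoids the ends. Windows that meet an end are
included only under condition~(\ref{cond}), with the $J^\pm$ of that end.

The number of LK clock rings in the window during $[t,t+M]$ is Poisson with
mean $O(N^{-1/3})$. There are $O(N^2)$ such boxes, so with probability
$1-O(N^{-4/3})$ none contains ten rings. In the window,
$h_k(t)+\int_t^sdQ_k$ then differs by a bounded amount from a height function
of the current configuration.

Apply Eq.~(\ref{plane}) at time $t$, and again after each ring, using the strong
Markov property and the finite speed of propagation. Shrink the window by $3M$
each time. At most ten applications bound $h_i(t)+\int_t^{t+M}dQ_i$ by the
maximum in Eq.~(\ref{step}) plus $M[J^+(r)+\delta/2]$.

It remains to use Eq.~(\ref{dh}). With overwhelming probability, ${\cal M}_i$
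changes by $o(M)$ and $h_i$ by $O(M)$ during the step. Integrating
Eq.~(\ref{dS}) gives $N^{-1}\int_t^{t+M}S_i\,ds=O(1)$, also with overwhelming
probability. This proves Eq.~(\ref{step}).

\head{The viscosity inequalities}
By Skorokhod's representation along a subsequence, we may assume that almost
surely $h^N\to h$ and Eq.~(\ref{step}) holds eventually for all rational
$r,\delta,T$. Let $h-\varphi$ have a local maximum, which we may take to be
strict, with $r_*=-\partial_x\varphi\in[0,1]$. Then $h^N-\varphi$ has local maxima
on the grid, at points $(i,t+M)/N$, that converge to it. In the window,
\[
h_k(t)\le h_i(t+M)-M\partial_t\varphi-r_*(k-i)+o(M).
\]
Insert this in Eq.~(\ref{step}), divide by $M$ and let $N\to\infty$. We obtain
\[
\partial_t\varphi+I\le J^+(r)+30|r-r_*|+\delta .
\]
At an end this holds whether or not the window meets the end, because
$J\le J^+$. Let $r\to r_*$ and $\delta\to0$. Minima are treated in the same way.
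This proves part~(a), and also the boundary conditions under~(\ref{cond}).

\head{Uniqueness}
By Eq.~(\ref{range}), $h$ is bounded. So $g=\sup_th$ satisfies the first line of
Eq.~(\ref{visc}), as one sees by adding $\kappa\sqrt{1+t^2}$ to a test function
and letting $\kappa\to0$. Likewise $\tilde g=\inf_t\tilde h$ satisfies the second
line, for any realization $\tilde h$ of any limit state. Part~(b) follows if any
two such functions obey $g\le\tilde g$. Our treatment of the ends uses the
analysis of one-sided slopes familiar from junction problems~\cite{LS}.

Suppose $\max(g-\tilde g)>0$. If no end is a maximizer, maximize
$g(x)-\tilde g(y)-(x-y)^2/\delta$. The two test slopes coincide, so
$\Omega[g(x)-\tilde g(y)]+D(x-y)\le0$. This is false for small $\delta$.

Suppose then that $x=0$ is a maximizer; the case $x=1$ is symmetric. Put
$\lambda=\Omega g(0)$ and $\tilde\lambda=\Omega\tilde g(0)$, so that
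$\lambda>\tilde\lambda$. Let $[r_1,r_2]$ be the set of limit points of
$[g(0)-g(x)]/x$ as $x\downarrow0$. Define $[\tilde r_1,\tilde r_2]$ from
$\tilde g$ in the same way. Since $0$ is a maximizer, $r_1\ge\tilde r_1$.

We claim that $J\ge\lambda$ on $[r_1,r_2]$. If $r_1<r<r_2$, then $g(x)+rx$ has
interior local maxima accumulating at $0$, which gives $J(r)\ge\lambda$. If
$r_1=r_2=r$, then $g(x)+rx-\kappa(x-\delta)^2/\delta$ has a local maximum in
$(0,2\delta)$ for small $\delta$, with test slope within $2\kappa$ of $r$.
Continuity of $J$ completes the claim. Similarly $J\le\tilde\lambda$ on
$[\tilde r_1,\tilde r_2]$.

The two intervals are therefore disjoint, so $\tilde r_2<r_1$. There is an $r$
strictly between them with $\tilde\lambda<J(r)<\lambda$. At $x=0$, $g+rx$ has a
local maximum and $\tilde g+rx$ a local minimum. The boundary conditions force
both $G_0(r)\ge\lambda$ and $G_0(r)\le\tilde\lambda$, a contradiction.
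\hfill$\square$

\section{The slow interconversion limit}
\label{app:C}

We prove Result~3. The model with $p=1/2$ and the same $\gamma$ is a lagging
dynamics, and it carries no current by symmetry. Hence $J\ge0$.

Measure time in units of $1/\gamma$, and take stationary polarities. The
processes $\sigma_n(t)$ are then independent, and they do not depend on the
positions. Put $y_n=x_n-n$. A hop attempt of cargo $n$ acts as
\[
y_n\to\min(y_n+1,y_{n+1})\ \text{ if }\sigma_n=+,\qquad
y_n\to\max(y_n-1,y_{n-1})\ \text{ if }\sigma_n=- .
\]
These maps are monotone and commute with adding a constant. The flat state of
density $r$ is $y_n=\lceil un\rceil$, with $u=(1-r)/r$. From this state Lemma~2
gives $y_0(t)/t\to J(r)/(\gamma r)$ in probability.

\head{Range of influence}
Influence passes from $n+1$ to $n$ only while $\sigma_n=+$. The time it needs to
travel from label $j>0$ to label $0$ is therefore at least a sum of $j$
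independent waiting times. Each is $0$ with probability $p$, and otherwise
exponential with rate $p$, so its mean is $q/p$. Until then
$y_0(t)\le y_j(0)$. This gives $J\le\gamma(1-r)p/q$. The same estimate, with $p$
and $q$ exchanged, limits influence from the left.

\head{The slider}
Walks of this kind were studied in Ref.~\cite{HSS}; we give a direct argument.
Call a label {\it known} if it has been a wall of the slider, or has been
crossed by it, since it was last redrawn. Given the history of the slider and
of the known labels, the other polarities are independent and stationary.

The slider moves at rate $p+q=1$. Each move adds at most a geometric number of
known labels, and its length is at most the resulting number of known labels.
Known labels other than the two walls are forgotten at rate $1$. Their number
is thus dominated by an infinite-server queue with geometric batches. The
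returns to the state in which only the walls are known are renewals, and the
cycles have integrable duration and displacement. So the slider obeys a law of
large numbers, with some speed $c(p)$.

To see that $c(p)>0$, use a second environment $\sigma^0\le\sigma$. At each
redrawing take a common uniform variable $U$. Set $\sigma=+$ if $U<p$, and
$\sigma^0=+$ if $U<1/2$. Make one exception. If the second slider is in its
renewal state, the label is its left wall and $1/2\le U<p$, set $\sigma^0=+$ as
well. That slider then moves left by at least one label. Its known labels,
apart from the new walls, are all $+$. Lower each of them to $-$ with
probability $1/2$, which restores the renewal state and keeps
$\sigma^0\le\sigma$.

The ordinary cycles of the second slider have mean displacement zero, by
symmetry. The exceptional ones therefore give it a positive speed to the left.
It cannot pass the first slider, because $\sigma^0\le\sigma$. Hence $c(p)>0$.

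\head{Exchange of limits}
Let $\gamma\to0$, with $r$ tending to a point of $(0,1)$. Divide labels and time
into cells $[mT,(m+1)T)\times[kT,(k+1)T]$. Let $R_{m,k}$ be the number of cells
on either side from which the polarities allow influence to reach the cell
during its time span. Chernoff's bound gives
\be
{\rm Prob}(R\ge j)\le2e^{-jT/C}\qquad\text{for }j\ge C .
\label{tail}
\ee
Restart from the flat state at time $kT$. Let $TZ_{m,k}$ be the largest
deviation from $uc(p)T$ of the displacement of a cargo of the cell. Then
$Z\le C(R+1)$.

At fixed $T$ and fixed polarity histories, only finitely many labels,
vacancies and reversals matter, while the hop rate $1/\gamma$ diverges. With
probability tending to one, these vacancies reach wells between successive
reversals, so they follow sliders. Vacancies keep their order, and the
displacement of a cargo is the net number of vacancies that pass it. Apply the
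law of large numbers to sliders started on a grid of spacing $\delta T$, with
$\delta$ arbitrary. It follows that $Z\to0$ in probability when first
$\gamma\to0$ and then $T\to\infty$.

For the process without restarts, let $TW_m(k)$ be the maximum of
$|y_n(kT)-\lceil un\rceil-uc(p)kT|$ over the labels of cell $m$. Monotonicity
gives
\be
W_m(k+1)\le\max_{|j|\le R_{m,k}}W_{m+j}(k)+Z_{m,k}.
\label{rec}
\ee

Successive time spans are correlated through the polarities. The semigroup
$P_T$ of any product of identical two-state chains satisfies
$\|P_Tf\|_4\le\|f\|_2$ for $T\ge T_0(p)$~\cite{DS}. If $F$ depends on one time
span, the map $f\mapsto\av{Ff(\sigma(T))\,|\,\sigma(0)}$ has norm at most
$\|F\|_4$ from $L^4$ to $L^2$. Separate even and odd spans by the Schwarz
inequality, and alternate these two bounds. This gives
$\av{\prod_kF_k}\le\prod_k\|F_k\|_8$ for nonnegative $F_k$ depending on the
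$k$th span.

Iterating Eq.~(\ref{rec}) and summing over paths of cells, we obtain
\[
\av{e^{\lambda W_0(k)}}\le
\Big(\sum_{j\in\mathbb Z}\big\|{\bf 1}_{R\ge|j|}\,e^{\lambda Z}\big\|_8\Big)^k .
\]
Fix $\lambda>0$, take $T$ large and then $\gamma$ small. By Eq.~(\ref{tail}) and
the convergence of $Z$, the sum is at most a constant $C_2$ that does not depend
on $\lambda$. Letting $k\to\infty$ gives
$|J(r)/(\gamma r)-uc(p)|\le\lambda^{-1}\log C_2$. Since $\lambda$ is arbitrary
and $ru=1-r$, Eq.~(\ref{slow}) follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{MP} S. Muhuri and I. Pagonabarraga, Phys. Rev. E {\bf 82}, 021925
(2010); see also EPL {\bf 84}, 58009 (2008).
\bibitem{PFF} A. Parmeggiani, T. Franosch and E. Frey, Phys. Rev. Lett.
{\bf 90}, 086601 (2003); Phys. Rev. E {\bf 70}, 046101 (2004).
\bibitem{MSR} S. Muhuri, L. Shagolsem and M. Rao, arXiv:1101.5531.
\bibitem{SG} R. Soto and R. Golestanian, Phys. Rev. E {\bf 89}, 012706 (2014).
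\bibitem{SEB} A. B. Slowman, M. R. Evans and R. A. Blythe, Phys. Rev. Lett.
{\bf 116}, 218101 (2016).
\bibitem{DCR} R. Dandekar, S. Chakraborti and R. Rajesh, arXiv:2006.05980.
For $p=1/2$ this work attaches the polarities to labelled particles, expands a
closure for the gaps in $1/\gamma$, and describes the collection of vacancies
in wells.
\bibitem{JC} K. Jain and S. Chatterjee, arXiv:2608.11041.
\bibitem{KEBT} M. Kourbane-Houssene, C. Erignoux, T. Bodineau and J. Tailleur,
Phys. Rev. Lett. {\bf 120}, 268003 (2018).
\bibitem{Bah} C. Bahadoran, Commun. Math. Phys. {\bf 310}, 1 (2012).
\bibitem{XZ} L. Xu and L. Zhao, arXiv:2402.11921.
\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada,
Ann. Probab. {\bf 34}, 1339 (2006).
\bibitem{Pop} V. Popkov, A. R\'akos, R. D. Willmann, A. B. Kolomeisky and
G. M. Sch\"utz, Phys. Rev. E {\bf 67}, 066117 (2003).
\bibitem{KLS} S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. {\bf 34},
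497 (1984).
\bibitem{GG} J. Gravner and D. Griffeath, Ann. Probab. {\bf 34}, 181 (2006).
\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Indag. Math. {\bf 14}, 152
(1952).
\bibitem{BS} G. Barles and P. E. Souganidis, Asymptotic Anal. {\bf 4}, 271
(1991).
\bibitem{LS} P.-L. Lions and P. E. Souganidis, Rend. Lincei Mat. Appl.
{\bf 28}, 807 (2017); C. Imbert and R. Monneau, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 50}, 357 (2017).
\bibitem{HSS} F. den Hollander, R. dos Santos and V. Sidoravicius, Stochastic
Process. Appl. {\bf 123}, 156 (2013).
\bibitem{DS} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. {\bf 6}, 695
(1996).
\end{thebibliography}
\end{document}
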